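# A short proof of global existence for conservation laws with a characteristic boundary and physical boundary layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona, Marson and Spinolo proved global existence of small BV solutions on a half-line, with the boundary condition dictated by a physical viscosity, when a characteristic speed may vanish. We give a short proof of their theorem. The boundary layer equation depends on the hyperbolic trace only through its flux. The boundary condition can therefore be imposed by one Lipschitz equation for a ghost state and the Godunov flux. Glimm's scheme solves the resulting problem using ordinary Riemann problems only.

## 1. The theorem

On $t,x>0$, consider the system
$$g(v)_t+f(v)_x=0,\qquad v\in\mathbb R^N, \tag{1}$$
and its viscous form $g(v)_t+f(v)_x=(D(v)v_x)_x$. All coefficients are smooth. Fix a state $v^*$. The following hypotheses are needed only near $v^*$.

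**(H1)** A change of variables $v=v(w)$, $w=(w_1,w_2)\in\mathbb R^m\times\mathbb R^{N-m}$, followed by multiplication by an invertible matrix $M(w)$, puts the viscous system in the Kawashima–Shizuta normal form [KS]
$$Ew_t+Aw_x=Bw_{xx}+G(w,w_x)w_x .$$
Here $A$ is symmetric, $E=\operatorname{diag}(E_{11},E_{22})$ and $B=\operatorname{diag}(0,B_{22})$. The matrices $E$ and $B_{22}$ are symmetric positive definite, and the first $m$ rows of $G$ vanish.

**(H2)** No eigenvector of $E^{-1}A$ lies in $\ker B$.

**(H3)** $E^{-1}A$ has distinct eigenvalues $\lambda_1<\dots<\lambda_N$, with eigenvectors $r_i$.

**(H4)** Each field is genuinely nonlinear (normalized by $d\lambda_i\,r_i=1$) or linearly degenerate.

**(H5)** One of the following holds. In each case we also specify the viscous boundary condition $\beta(w,b)=0$.

* **(A)** $A_{11}$ is invertible, and $\beta(w,b)=(P(w_1-b_1),\,w_2-b_2)$, where $P$ is the projection onto the positive eigenspaces of $A_{11}$. More generally, $P=P(w,b)$ may be any smooth family of projections such that $A_{11}(w^*)$ is positive definite on the range of $P^*=P(w^*,w^*)$ and negative definite on its kernel.
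* **(B)** $A_{11}=\alpha E_{11}$ for a scalar function $\alpha(w)$ whose sign ($+$, $0$ or $-$) depends only on $w_2$. Here $\beta(w,b)=w-b$ if $\alpha(b)>0$, and $\beta(w,b)=(0,w_2-b_2)$ if $\alpha(b)\le0$.

These cover Hypotheses 1–5 of [AMS]. Their case C is (B) with $\alpha\equiv0$. Their case B requires $\nabla\alpha\in\{0\}\times\operatorname{range}A_{21}$ on $\{\alpha=0\}$. Of that setting we keep only the sign property, which underlies the definition of $\beta$ (see [AMS, §9.6.2] and Section 5 below).

**Definition.** We write $\bar v\sim_D v_b$ if there is a state $\underline v$ such that:

1. $f(\underline v)=f(\bar v)$, and the stationary jump from $\underline v$ (left) to $\bar v$ (right) is trivial or Lax admissible;
2. the equation $D(v)v'=f(v)-f(\underline v)$ has a $C^1$ solution on $[0,\infty)$ with $v(\infty)=\underline v$ and, in the variables $w$, $\beta(v(0),v_b)=0$.

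A BV weak solution is *Lax admissible* if at each approximate jump point, with states $v^\pm$ and speed $\sigma$, we have $\lambda_i(v^-)\ge\sigma\ge\lambda_i(v^+)$ for some $i$.

**Theorem 1** ([AMS, Theorem 1.1]). *Assume (H1)–(H5). There is $\delta^*>0$, depending only on the system, its normal form and $v^*$, with the following property. If*
$$\operatorname{TV}v_0+\operatorname{TV}v_b+|v_0(0+)-v_b(0+)|\le\delta^*,\qquad |v_0(0+)-v^*|\le\delta^*,$$
*then (1) has a global Lax admissible weak solution $v\in BV_{\rm loc}([0,\infty)^2)$ with $v(0,\cdot)=v_0$ and $v(t,0+)\sim_D v_b(t)$ for a.e. $t$. It satisfies the entropy inequality for every convex entropy.*

### Previous work

Goodman [Go] and Sablé-Tougeron [ST] extended Glimm's theorem [Gl] to noncharacteristic boundaries; [ST] also allows a speed that vanishes identically. Amadori [Am] treated general characteristic boundaries with the condition of Dubois and LeFloch [DL], which does not depend on $D$. Bianchini and Spinolo [BS1, BS2] solved the boundary Riemann problem for physical viscosities.

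The only proof of Theorem 1 that I know is the one in [AMS], surveyed in [SAM]. It builds on the boundary Riemann solver of [BS1, BS2]. It then needs a case analysis of boundary interactions, a new front-tracking algorithm with control of non-physical fronts, and a study of shock curves accumulating at the boundary.

### What is new

The contribution is a proof that needs none of those ingredients.

* The layer analysis is separated from the hyperbolic problem. Its only output is an equation $\Gamma=0$ for a ghost state and the boundary flux.
* The boundary interaction estimate follows from Glimm's interior estimate, with no distinction between the possible wave patterns at the boundary.
* One virial estimate gives the Lax condition both in the interior and at the boundary. It does not require an entropy.

We use three classical tools, stated in Section 2, and no result of [AMS, BS1, BS2, Am].

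Several ideas are borrowed. The term "strength times negative part of the speed" in the Glimm functional, and the idea of bounding the variation of the boundary flux, come from [AMS]. Imposing boundary data through a Riemann problem comes from [DL]. The fast–slow splitting in case (B) follows [BS2], the dimension count is in the spirit of [BSZ, BS1], and the centre manifold for the integrated profile equation is used as in [MP]. The virial multiplier is of Morawetz type.

## 2. Plan and tools

By (H1), $dg$ is invertible. A state can thus be described by $v$, by $w$, or by $u=g(v)$, and we regard $f,\lambda_i,r_i$ as functions of the state. All states lie near $u^*=g(v^*)$ and all fluxes near $q^*=f(u^*)$; these values form the *base point*. Neighbourhoods are shrunk finitely many times without comment. We write $s^\pm=\max(\pm s,0)$.

Let $p$ be the number of negative eigenvalues at $u^*$, and put $k=p+1$. The boundary is *characteristic* if $k\le N$ and $\lambda_k(u^*)=0$. We write
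$$U\lhd a$$
if $U=a$, or if the boundary is characteristic and $U$ (left) is joined to $a$ (right) by a single admissible $k$-wave all of whose speeds are $\le0$. This relation is closed.

A Lipschitz map $\mathcal G(x,y)$ has *strict derivative* $L$ in $x$ at a point if the Lipschitz constant of $\mathcal G(x,y)-Lx$ in $x$ is arbitrarily small on small enough neighbourhoods of that point. Maps of class $C^1$ have strict derivatives, and the chain rule holds.

A *boundary map* is a Lipschitz map $\Gamma(U,q,b)\in\mathbb R^{N-p}$ that vanishes at $(u^*,q^*,u^*)$, has a strict derivative $(\Gamma_U,\Gamma_q)$ in $(U,q)$ there, and satisfies
$$\xi\mapsto\Gamma_U\xi+\Gamma_q\,df\,\xi\quad\text{is injective on }\operatorname{span}\{r_i(u^*):i>p\}. \tag{2}$$

Theorem 1 follows at once from the next two results.

**Theorem A.** *Assume (H3) and (H4), and let $\Gamma$ be a boundary map. Let $u_{\rm in}(x)$ and $b(t)$ have total variation at most $\delta$ and stay within $\delta$ of $u^*$, with $\delta$ small. Then $u_t+f(u)_x=0$ has a global Lax admissible weak solution with initial datum $u_{\rm in}$ that satisfies all convex entropy inequalities. It is Lipschitz in time for the $L^1$ distance, and $\operatorname{TV}u(t)\le C\delta$. Moreover, there is a function $U(t)$ such that the trace $\bar u(t)=u(t,0+)$ satisfies, for a.e. $t$,*
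$$U\lhd\bar u,\qquad \Gamma(U,f(\bar u),b)=0. \tag{3}$$
*Both $u$ and $U$ stay within $C\delta$ of $u^*$.*

**Theorem B.** *Assume (H1)–(H5). There is a boundary map $\Gamma$ such that, for states $U,\bar u,b$ near $u^*$, (3) implies $\bar u\sim_D b$.*

The tools are as follows.

**(T1) Lax's Riemann solver** ([La]; [Sm, Ch. 17]). The states that satisfy the Rankine–Hugoniot condition with $a$ form $N$ smooth Hugoniot curves through $a$. The $i$-th curve is tangent to $r_i(a)$, and the speed along it starts at $\lambda_i(a)$. For a genuinely nonlinear field, this speed has positive derivative. For a linearly degenerate field, it is constant and the curve is an integral curve of $r_i$. An $i$-discontinuity from $a$ to $a'$ is Lax admissible if and only if $\lambda_i(a')\le\lambda_i(a)$. For a genuinely nonlinear field, the Lax inequalities are then strict.

The wave curve $T_i(s)a$ is the flow of $r_i$ for $s\ge0$ and the admissible Hugoniot branch for $s\le0$. It is $C^{1,1}$ in $(s,a)$. Any two states satisfy $a'=T_N(s_N)\cdots T_1(s_1)a$ for a unique small vector $s=\gamma(a,a')$. The map $\gamma$ is $C^1$, and $|s|=\sum|s_i|$ is comparable to $|a-a'|$. We call the corresponding self-similar solution the *fan* $R(a,a';x/t)$, and take it right-continuous.

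**(T2) Glimm's estimate** ([Gl]; [Sm, Ch. 19]). If $s=\gamma(a,a')$ and $s'=\gamma(a',a'')$, then $|\gamma(a,a'')-s-s'|\le CJ(s,s')$, where
$$J(s,s')=\sum_{i>j}|s_i||s'_j|+\sum_i\big(s_i^-|s_i'|+s_i^+(s_i')^-\big).$$
Note that $J$ is subadditive in each argument and that $J(s,s')\le|s||s'|$.

**(T3) The centre-stable manifold and its stable foliation** (the reduction theorem, [SSTC, Ch. 5]). Let $X(x,q)$ be a vector field with parameter $q$ and with $X(x^*,q^*)=0$. Let $\mathcal T^s,\mathcal T^c$ be the stable and centre spaces of $\partial_xX(x^*,q^*)$. Fix $2\le r<\infty$. If $X$ is sufficiently differentiable, there is a $C^r$ map $\Psi(\zeta,\eta,q)$, defined near $(0,0,q^*)$ with $(\zeta,\eta)\in\mathcal T^c\times\mathcal T^s$, such that:

* at $(0,0,q^*)$, we have $\Psi=x^*$ and $\partial_{(\zeta,\eta)}\Psi$ is the inclusion;
* $\Psi$ carries the solutions of a system $\dot\zeta=\kappa(\zeta,q)$, $\dot\eta=S(\zeta,\eta,q)\eta$ to orbits of $X(\cdot,q)$, where $S(0,0,q^*)=\partial_xX|_{\mathcal T^s}$;
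* every nearby zero of $X(\cdot,q)$ has the form $\Psi(\zeta,0,q)$.

In particular, $|\eta(\tau)|\le Ce^{-\nu\tau}|\eta(0)|$ for a fixed $\nu>0$, as long as $\zeta$ stays small. We may replace $\zeta$ by any other chart on the centre manifolds $\Psi(\cdot,0,q)$.

## 3. Proof of Theorem A

We use the variables $u$. Choose open intervals $\mathcal I_i\subset(-\Lambda,\Lambda)$ with disjoint closures such that $\mathcal I_i$ contains all speeds of the $i$-th family. We arrange that $0\notin\overline{\mathcal I_i}$ unless $\lambda_i(u^*)=0$.

### 3.1. Fans

Consider an $i$-wave with left state $\omega$ and strength $s$. For $0\le\vartheta\le1$, let $\xi_i(\omega,s,\vartheta)$ be $\lambda_i(T_i(\vartheta s)\omega)$ if $s\ge0$, and the speed of the discontinuity if $s<0$. This function is Lipschitz.

If the fan from $a$ to $a'$ has waves $(\omega_i,s_i)$, define its *speed measure* $\mu_{aa'}$ by
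$$\int\phi\,d\mu_{aa'}=\sum_i|s_i|\int_0^1\phi\big(\xi_i(\omega_i,s_i,\vartheta)\big)\,d\vartheta. \tag{4}$$
Let $F(a,a')=f(R(a,a';0))$ be the Godunov flux. Along a fan we have $df=\xi\,du$, where $\xi=x/t$. Hence
$$F(a,a')-f(a)=-\sum_i s_i\int_0^1\xi_i(\omega_i,s_i,\vartheta)^-\,(\partial_sT_i)(\vartheta s_i)\omega_i\,d\vartheta. \tag{5}$$
For Lipschitz $\phi$ on $[-\Lambda,\Lambda]$, let $\|\phi\|$ be its supremum norm plus its Lipschitz constant. Then (4) is $C\|\phi\|$-Lipschitz in $(a,a')$, and $F$ is Lipschitz.

**Lemma 1.** *Let $J=J(\gamma(a,a'),\gamma(a',a''))$ and $\phi\ge0$. Then*
$$\int\phi\,d\mu_{aa''}\le\int\phi\,d\mu_{aa'}+\int\phi\,d\mu_{a'a''}+C\|\phi\|J, \tag{6}$$
$$|F(a,a'')-F(a,a')|+\sum_{i\le p}|\gamma_i(a,a'')-\gamma_i(a,a')|\le C\Big(J+\int\xi^-d\mu_{a'a''}\Big). \tag{7}$$

*Proof.* Let $(\omega_i,s_i)$, $(\omega_i',s_i')$ and $(\omega_i'',s_i'')$ be the waves of the fans $aa'$, $a'a''$ and $aa''$. By (T2), $s''=s+s'+O(J)$, and
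$$|\omega_i-\omega_i''|\le C\Big(J+\sum_{j<i}|s_j'|\Big),\qquad|\omega_i'-T_i(s_i)\omega_i''|\le C\Big(J+\sum_{j>i}|s_j|\Big).$$
For the second bound, apply (T2) to $a,a',\omega_i'$ and compare the strengths that lead from $a$ to the two states. Multiplied by $|s_i|$ and $|s_i'|$ respectively, both bounds become $O(J)$.

Up to $O(J)$, the $i$-th terms of (4) or (5) for the three fans are therefore those of the waves
$$(\omega,s_i),\qquad(T_i(s_i)\omega,s_i'),\qquad(\omega,s_i+s_i'),\qquad\text{where }\omega=\omega_i''.$$

If $s_i,s_i'\ge0$, the third term is exactly the sum of the first two. Otherwise $|s_is_i'|\le J$. The $\vartheta$-integral of the third wave differs from that of the first by $O(|s_i'|)$, and from that of the second by $O(|s_i|)$. Together with $|s_i+s_i'|\le|s_i|+|s_i'|$, this gives (6). It also shows that (5) is additive up to $O(J)$:
$$F(a,a'')-F(a,a')=F(a',a'')-f(a')+O(J).$$
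Both $|F(a',a'')-f(a')|$ and $\sum_{i\le p}|s_i'|$ are at most $C\int\xi^-d\mu_{a'a''}$. This gives (7). ∎

Every fan satisfies the entropy inequality for every $C^1$ entropy pair $(\mathcal E,\mathcal F)$ with $\mathcal E$ convex. Indeed, along a Hugoniot curve $u(s)$ from $a$, with speed $\sigma(s)$, differentiating the Rankine–Hugoniot condition gives Lax's identity
$$\frac d{ds}\big([\mathcal F]-\sigma[\mathcal E]\big)=\sigma'\,\big(\mathcal E(a)-\mathcal E(u)-d\mathcal E(u)(a-u)\big)\ge0 .$$
So $[\mathcal F]-\sigma[\mathcal E]\le0$ for shocks, where $s<0$, and equality holds for contacts.

### 3.2. The ghost state

Set
$$\mathcal G(U;a,b)=\big(\gamma_1(U,a),\dots,\gamma_p(U,a),\ \Gamma(U,F(U,a),b)\big)\in\mathbb R^N.$$

**Lemma 2.** *There is a closed ball $\mathcal B$ around $u^*$ such that, for $a,b$ near $u^*$, the map $\mathcal G(\cdot;a,b)$ has a unique zero $U(a,b)$ in $\mathcal B$. Moreover,*
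$$|U(a,b)-U'|\le C|\mathcal G(U';a,b)|\qquad\text{for all }U'\in\mathcal B. \tag{8}$$

*Proof.* A product of two Lipschitz functions that vanish at a point has strict derivative zero there. So we may freeze the integrals in (5) at the base point when differentiating. For $\xi=\sum c_ir_i$, the strict derivatives in $U$ are
$$\partial_U\gamma_i\,\xi=-c_i,\qquad\partial_UF\,\xi=\sum_i\lambda_i^+c_ir_i .$$
Thus $\mathcal G$ has a strict derivative $L$ in $U$. If $L\xi=0$, then $c_i=0$ for $i\le p$. Hence $\partial_UF\,\xi=df\,\xi$, and $\xi=0$ by (2).

It follows that $U\mapsto U-L^{-1}\mathcal G(U;a,b)$ is $\frac12$-Lipschitz on a small ball $\mathcal B$. It maps $\mathcal B$ into itself when $a,b$ are close enough to $u^*$. The contraction principle gives both claims. ∎

### 3.3. The scheme

Let $h=2^{-l}$, $\tau=h/(2\Lambda)$, $x_j=jh$, $t_n=n\tau$ and $b^n=b(t_n+)$. Let $\theta_0,\theta_1,\dots$ be independent and uniform in $(0,1)$. Start from $u_j^0=u_{\rm in}(\min(x_j,1/h)+)$ for $j\ge0$.

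Given $(u_j^n)_{j\ge0}$, add the ghost state
$$u_{-1}^n=U^n=U(u_0^n,b^n).$$
For $t_n\le t<t_{n+1}$ and $x>0$, let $u^h$ consist of the fans from $u_{j-1}^n$ to $u_j^n$, centred at $(t_n,x_j)$, $j\ge0$. These fans do not meet. Then put
$$u_j^{n+1}=u^h(t_{n+1}-,x_j+\theta_nh).$$

Write $\gamma^n_j\in\mathbb R^N$ and $\mu_j^n$ for the strengths and the speed measure of the fan at $x_j$. Let $\bar u^n=R(U^n,u_0^n;0)$ be the trace, and put $q^n=f(\bar u^n)$. The equation $\mathcal G=0$ gives
$$U^n\lhd\bar u^n,\qquad\Gamma(U^n,q^n,b^n)=0. \tag{9}$$

One step changes the sequence of states by three operations.

1. **Cut.** Insert the sampled states $u_j^{n+1}$. If $\theta_n<\frac12$, this cuts each fan at speed $\theta_nh/\tau$. Otherwise it cuts each fan with $j\ge1$ at speed $(\theta_n-1)h/\tau$. The speed measure of a fan splits exactly between its two pieces.
2. **Merge.** Delete the old states $u_j^n$, $j\ge0$. Each deletion merges two adjacent pieces. Let $J_n$ be the sum of $J$ over these pairs.
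3. **Update.** Replace $U^n$ by $U^{n+1}$.

The part of $\mu_j^n$ at speed $\xi$ is thereby assigned to the node $x_j+\epsilon h$, where
$$\epsilon=\begin{cases}1&\text{if }\xi\tau>\theta_nh,\\-1&\text{if }\xi\tau\le(\theta_n-1)h\text{ and }j\ge1,\\0&\text{otherwise.}\end{cases} \tag{10}$$
We call the part with $j=0$ and $\xi<0$ the *ghost waves*. They do not move.

### 3.4. Bounds on the variation

**Lemma 3.** *For small $\delta$, the scheme is defined for all $n$ and all choices of the $\theta_n$. All its states lie within $C\delta$ of $u^*$, and*
$$\sup_n\sum_j|\gamma_j^n|+\sum_n\big(J_n+|U^{n+1}-U^n|+|q^{n+1}-q^n|\big)\le C\delta .$$

*Proof.* Define
$$V^n=\sum_{j\ge0}|\gamma_j^n|,\qquad Q^n=\sum_{0\le j<j'}J(\gamma_j^n,\gamma_{j'}^n),\qquad W^n=\sum_{j\ge1}\int\xi^-d\mu_j^n .$$
The boundary fan is counted in $V$ and $Q$, but not in $W$. Let $I_n$ be the integral of $\xi^-$ over the piece that moves from $x_1$ to $x_0$, and set
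$$e_n=I_n+J_n+|b^{n+1}-b^n|.$$
We write $\Delta$ for the increment from $n$ to $n+1$.

*The ghost state.* Compare $F$ and $\gamma_1,\dots,\gamma_p$ at $(U^n,u_0^n)$ and at $(U^n,u_0^{n+1})$. If $\theta_n<\frac12$, they agree, because only waves of positive speed are removed. If $\theta_n\ge\frac12$, they differ by at most $C(I_n+J_n)$, by (7). So $|\mathcal G(U^n;u_0^{n+1},b^{n+1})|\le Ce_n$. By (8) and the Lipschitz continuity of $F$,
$$|\Delta U|+|\Delta q|\le Ce_n. \tag{11}$$

*The functionals.* Cutting changes neither $V$ nor $Q$, since only waves of positive strength are ever split. By (T2), a merger with interaction amount $J$ increases $V$ by at most $CJ$ and $Q$ by at most $-J+CV^nJ$. Here we use that deleting states does not increase the total variation, so every intermediate sequence has $V\le CV^n$. The update increases $V$ by at most $C|\Delta U|$ and $Q$ by at most $CV^n|\Delta U|$.

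For $W$, apply (6) with $\phi=\xi^-$. A piece that moves from $x_0$ to $x_1$ has positive speeds and contributes nothing. Altogether, for some constant $C_0$,
$$\Delta V\le C_0e_n,\qquad\Delta Q\le-J_n+C_0V^ne_n,\qquad\Delta W\le-I_n+C_0J_n .$$

Put $K_1=C_0+2$, $K_2=K_1(1+C_0)$ and
$$\Upsilon^n=V^n+K_1\Big(W^n+\sum_{n'\ge n}|b^{n'+1}-b^{n'}|\Big)+K_2Q^n .$$
Then
$$\Delta\Upsilon\le(-2+K_2C_0V^n)\,e_n\le-e_n\qquad\text{whenever }K_2C_0V^n\le1 .$$

By (8) with $U'=u^*$, we have $\Upsilon^0\le C\delta$. The state at $x=+\infty$ never changes, so a bound $V^n\le C\delta$ keeps all states within $C\delta$ of $u^*$, and the next step is defined. Induction gives $V^n+\sum_{n'<n}e_{n'}\le\Upsilon^0$. With (11), this proves the lemma. ∎

### 3.5. Convergence

Let $\mathbb E_n$ denote the average over $\theta_n$. We use the following fact twice.

**(M)** Suppose $X_n$ depends only on $\theta_0,\dots,\theta_n$ and $|X_n|\le Ch$. Then a sum of $O(1/h)$ terms $X_n-\mathbb E_nX_n$ tends to $0$ almost surely as $h=2^{-l}\to0$.

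Indeed, the terms are orthogonal. The second moment of the sum is therefore $O(h)$, which is summable in $l$.

For $\mathcal E\in C^1$ and $\varphi\in C_c^1([0,\infty)^2)$, consider the sampling errors
$$X_n=\int_0^\infty\varphi(t_{n+1},x)\big[\mathcal E(u^h(t_{n+1},x))-\mathcal E(u^h(t_{n+1}-,x))\big]dx .$$
By Lemma 3, $|X_n|\le Ch\|\varphi\|_\infty\|\mathcal E\|_{C^1}$. Also, $\mathbb E_n\mathcal E(u_j^{n+1})$ is the average of $\mathcal E(u^h(t_{n+1}-,\cdot))$ over $(x_j,x_{j+1})$. Freezing $\varphi$ on each cell gives $\mathbb E_nX_n=O(h^2)$. By (M) and separability, almost surely $\sum X_n\to0$ for all $\mathcal E$ and $\varphi$.

Fix a sequence $(\theta_n)$ for which this holds and for which Lemma 4 below holds. Let $U^h,q^h,\bar u^h$ be the step functions with values $U^n,q^n,\bar u^n$ on $[t_n,t_{n+1})$. Lemma 3 gives $\|u^h(t)-u^h(t')\|_{L^1}\le C(|t-t'|+h)$. By Helly's theorem, along a subsequence,
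$$u^h(t)\to u(t)\ \text{ in }L^1_{\rm loc},\qquad U^h(t)\to U(t),\qquad q^h(t)\to q(t)\qquad\text{for every }t.$$
The limit has the bounds stated in Theorem A, and $u(0)=u_{\rm in}$.

Between sampling times, $u^h$ is an exact entropy solution. Since the sampling errors vanish in the limit, $u$ satisfies all convex entropy inequalities, and
$$\iint\big(u\varphi_t+f(u)\varphi_x\big)\,dx\,dt+\int q(t)\varphi(t,0)\,dt=0\qquad\text{for }\varphi\in C^1_c((0,\infty)\times[0,\infty)).$$
So $u$ is a weak solution and $q=f(\bar u)$ a.e. Passing to the limit in (9) gives $\Gamma(U,f(\bar u),b)=0$ a.e.

It remains to prove the Lax condition and the relation $U\lhd\bar u$.

### 3.6. A virial estimate

A *strip* is a set $\{t'\le t\le t'',\ x>0,\ |x-y(t)|\le\rho\}$, where $y(t)=y_0+\sigma t$ and $\sigma\in\mathcal I_i$ for some $i$. We require that either $y\equiv0$, or $y>3\rho$ on $[t',t'']$. Put $H(u)=(\lambda_i(u)-\sigma)^3$ and
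$$O^h(t)=\sup\big\{H(u^h(t,x'))-H(u^h(t,x)):\ x\le x',\ \text{both points in the strip}\big\}.$$

**Lemma 4.** *Almost surely, for every strip,*
$$\limsup_{h\to0}\int_{t'}^{t''}O^h(t)\,dt\le C\rho,$$
*with $C$ independent of the strip.*

*Proof.* Every strip is contained in strips with rational, arbitrarily close parameters. So it suffices to treat one strip.

Choose a smooth nondecreasing $\chi$ with $|\chi|\le3$, with $\chi'=1$ on $[-2,2]$ and $\chi'=0$ outside $[-3,3]$. Put
$$\phi(t,x,\xi)=6\Lambda-(\xi-\sigma)\,\chi\Big(\frac{x-y(t)}\rho\Big),\qquad Z^n=\sum_{j\ge0}\int\phi(t_n,x_j,\xi)\,d\mu_j^n(\xi).$$
Then $\phi\ge0$ and $\|\phi(t,x,\cdot)\|\le C$, so $0\le Z^n\le C$. Moreover,
$$\phi_t+\xi\phi_x=-\rho^{-1}(\xi-\sigma)^2\chi' .$$

By (6) and the description of one step,
$$Z^{n+1}-Z^n\le X_n+C\big(J_n+|U^{n+1}-U^n|\big), \tag{12}$$
where
$$X_n=\sum_j\int\big[\phi(t_{n+1},x_j+\epsilon h,\xi)-\phi(t_n,x_j,\xi)\big]d\mu_j^n,\qquad|X_n|\le C_\rho h .$$

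Consider the steps that meet $[t',t'']$, with $h$ small. Ghost waves contribute nothing to $X_n$, because $\phi(t,0,\xi)$ is independent of $t$ during these steps. For all other waves, (10) gives $\mathbb E_n(\epsilon h)=\xi\tau$. By Taylor's formula,
$$\mathbb E_nX_n\le-\frac\tau\rho N_n+C_\rho h^2,\qquad N_n=\sum_{|x_j-y(t_n)|\le2\rho}\int(\xi-\sigma)^2d\mu_j^n,$$
where ghost waves are omitted from $N_n$. Summing (12) and using (M) and Lemma 3, we get $\limsup_h\sum_n\tau N_n\le C\rho$ almost surely.

Finally, $O^h(t)\le CN_n$ for $t_n<t<t_{n+1}$. To see this, follow $H$ from left to right through the fans.

* It does not increase across an $i$-shock or an $i$-contact.
* Along an $i$-rarefaction, $dH=3(\xi-\sigma)^2\,d\mu$.
* Across a wave of another family, it changes by at most $C$ times the strength, and $|\xi-\sigma|$ is bounded below. ∎

**The Lax condition.** Let $(t_0,x_0)$ be an interior approximate jump point of $u$. The states $u^\pm$ satisfy the Rankine–Hugoniot condition with a speed $\sigma\in\mathcal I_i$ for some $i$. Apply Lemma 4 with $y(t)=x_0+\sigma(t-t_0)$, $|t-t_0|\le r$ and $\rho=\varepsilon r$. This gives
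$$\frac1{2r\rho}\int_{t_0-r}^{t_0+r}\int_0^\rho\big[H(u(t,y(t)+x))-H(u(t,y(t)-x))\big]dx\,dt\le C\varepsilon .$$
Let $r\to0$ and then $\varepsilon\to0$. We obtain $\lambda_i(u^+)\le\lambda_i(u^-)$, so the jump is Lax admissible by (T1).

**The relation $U\lhd\bar u$.** If the boundary is not characteristic, then $U^h=\bar u^h$ and $f$ is locally injective. So $f(U)=f(\bar u)$ gives $U=\bar u$.

Otherwise apply Lemma 4 with $y\equiv0$ and $H=\lambda_k^3$:
$$\limsup_{h\to0}\int_0^{t''}\Big(\frac1\rho\int_0^\rho H(u(t,x))\,dx-H(\bar u^h(t))\Big)^+dt\le C\rho .$$
Letting $\rho\to0$ shows that $(H(\bar u)-H(\bar u^h))^+\to0$ in $L^1_{\rm loc}$. Pass to a subsequence that converges a.e. For a.e. $t$, any limit point $\tilde u$ of $\bar u^h(t)$ then satisfies
$$U\lhd\tilde u,\qquad f(\tilde u)=f(\bar u),\qquad\lambda_k(\tilde u)\ge\lambda_k(\bar u).$$

If $\tilde u=\bar u$, we are done. If not, $\tilde u$ and $\bar u$ form an admissible stationary $k$-discontinuity.

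* If the field is genuinely nonlinear, then $\lambda_k(\tilde u)>0$. The right state of a nontrivial $k$-wave with speeds $\le0$ has $\lambda_k\le0$, so $U=\tilde u$.
* If it is linearly degenerate, then $U,\tilde u,\bar u$ lie on one integral curve of $r_k$, on which $\lambda_k=0$.

In both cases $U\lhd\bar u$. Theorem A is proved. ∎

## 4. Proof of Theorem B

We now use the variables $w$. Subscripts $1$ and $2$ denote the first $m$ and the last $N-m$ rows. Case (B) with $\alpha(w^*)\ne0$ is case (A) with $P=I$ or $P=0$. So in case (B) we assume $\alpha(w^*)=0$.

Put $\tilde D=D\,\partial_wv$. Then (H1) says that $A=M\,df$, $B=M\tilde D$ and $G(w,\xi)\xi=M(\partial_\xi\tilde D)\xi$. With the flux $q$ as a parameter, the layer equation is $Bw'=M(f(w)-q)$. Equivalently,
$$c(w,q)=0,\quad w_2'=z(w,q),\qquad\text{where }c=M_1(f-q),\quad z=B_{22}^{-1}M_2(f-q). \tag{13}$$

### 4.1. Reduction to a regular equation

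We construct a graph $w_1=\psi(w_2,q)$ that contains all solutions of $f(w)=q$. On it we define
$$Y=(\partial_{w_2}\psi\,z,\ z),\qquad\mathcal S_q=\{w:\ w_1=\psi(w_2,q),\ c(w,q)=0\}.$$
We show that $\mathcal S_q$ is a manifold invariant under $Y$. The orbits of $Y$ in $\mathcal S_q$ then solve (13).

**Case (A).** At the base point, $\partial_{w_1}c=A_{11}$ is invertible. Define $\psi$ by $c=0$. Then $\mathcal S_q$ is the whole graph and has dimension $N-m$.

**Case (B).** Since $A_{11}(w^*)=0$, (H2) shows that $A_{21}(w^*)$ is injective. Consider the vector field
$$X(w,q)=\big(-E_{11}^{-1}A_{12}z,\ \alpha z\big).$$
At the base point $\alpha=z=0$. So the lower blocks of $\partial_wX$ vanish, and its upper left block is $-E_{11}^{-1}A_{12}B_{22}^{-1}A_{21}$, which has negative eigenvalues. The stable space is $\mathbb R^m\times\{0\}$, and there is no unstable space.

By (T3), the centre manifolds are graphs $w_1=\psi(w_2,q)$, with any prescribed finite smoothness. They contain the solutions of $f(w)=q$, which are zeros of $X$. Since $X$ is tangent to the graph, we have $X=\alpha Y$ on it. The first block of this identity reads $(AY)_1=0$. Also $(AX)_1=0$ everywhere.

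We claim that
$$(A\xi)_1=0\ \text{ and }\ \xi_2=z\qquad\Longrightarrow\qquad|\partial_\xi c|\le C|\xi||c|. \tag{14}$$
Indeed, under these assumptions,
$$\partial_\xi c=(\partial_\xi M_1)(f-q),\qquad f-q=M^{-1}(c,0)+\tilde D\xi .$$
Differentiating $M_1\tilde D=0$ gives $(\partial_\xi M_1)\tilde D\xi=-(G(w,\xi)\xi)_1=0$. This proves (14).

By (14), the flow of $Y$ preserves $c=0$. At the base point, the derivative of $c(\psi(w_2,q),w_2,q)$ in $w_2$ is $A_{12}$, which is onto. So $\mathcal S_q$ is an invariant manifold of dimension $N-2m$.

**The linearization.** In both cases, let $\mathcal T$ be the tangent space of $\mathcal S_{q^*}$ at $w^*$, and let $L:\mathcal T\to\mathcal T$ be the linearization of $Y$. On $\mathcal S_q$ we have
$$BY=M(f-q). \tag{15}$$
So the zeros of $Y$ in $\mathcal S_q$ are exactly the solutions of $f(w)=q$, and $BL=A$ on $\mathcal T$.

Since $\mathcal S_q$ lies in a graph over $w_2$, we have $\mathcal T\cap\ker B=0$. Thus $B$ is an inner product on $\mathcal T$, and $L$ is self-adjoint for it. Split $\mathcal T=\mathcal T^s\oplus\mathcal T^c\oplus\mathcal T^u$ according to the sign of the eigenvalues of $L$. As a quadratic form,
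$$A<0\text{ on }\mathcal T^s,\qquad A\ge0\text{ on }\mathcal T^c\oplus\mathcal T^u,\qquad\ker B\text{ is }A\text{-orthogonal to }\mathcal T. \tag{16}$$
Differentiating the relation $w\in\mathcal S_{f(w)}$ shows that $\ker df\subset\mathcal T$. Hence $\mathcal T^c=\ker A$, which is $\mathbb Rr_k$ if the boundary is characteristic and $0$ otherwise.

Apply (T3) to $Y$ on $\mathcal S_q$. We obtain $\Psi(\zeta,\eta,q)\in\mathcal S_q$ and a centre equation $\zeta'=\kappa(\zeta,q)$. As the centre coordinate we take an affine function $\zeta(w)$ with $\zeta(w^*)=0$ and $d\zeta\,r_k(w^*)=1$. In the noncharacteristic case, $\zeta$ is absent. By the last item of (T3),
$$w=\Psi(\zeta(w),0,f(w))\qquad\text{for all }w\text{ near }w^*. \tag{17}$$

### 4.2. The centre equation

**Lemma 5.** *Let $U\lhd\bar w$ and $q=f(\bar w)$, and let $\eta$ be small. The orbit of $Y$ from $\Psi(\zeta(U),\eta,q)$ stays near $w^*$ and converges to a state $\underline w$. Either $\underline w=\bar w$, or $\underline w$ and $\bar w$ form a Lax admissible stationary discontinuity.*

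*Proof.* The coordinate $\eta$ decays. By (17), it suffices to follow the centre equation from $\zeta(U)$.

If $U=\bar w$, or if $U$ and $\bar w$ form a stationary discontinuity, then $\zeta(U)$ is a zero of $\kappa(\cdot,q)$. We take $\underline w=U$.

In the other cases, let $\mathcal J$ be the interval from $\zeta(U)$ (included) to $\zeta(\bar w)$ (excluded). We show that $\kappa(\cdot,q)$ does not vanish on $\mathcal J$ and points towards $\zeta(\bar w)$. This gives the lemma with $\underline w=\bar w$.

*No zeros.* A zero in $\mathcal J$ would be a point of speed $0$ on the $k$-th Hugoniot curve of $\bar w$. This curve is parametrized by $\zeta$, and by (T1) its speed is negative over $\mathcal J$:

* for a contact, the speed is the constant $\lambda_k(\bar w)<0$;
* for a shock, it is monotone and negative at both ends;
* for a rarefaction, $\mathcal J$ lies below $\zeta(\bar w)$, where the speed is less than $\lambda_k(\bar w)\le0$.

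*Direction.* Put $r=\partial_\zeta\Psi(\zeta(\bar w),0,q)$. Differentiating (15) along the centre manifold at $\bar w$ gives $(\partial_\zeta\kappa)Br=Ar$. Multiplying by $r_k(\bar w)^t$, we get
$$(\partial_\zeta\kappa)\;r_k^tBr=\lambda_k(\bar w)\;r_k^tEr .$$
The vector $r$ is close to $r_k$, so $r_k^tEr>0$, and $r_k^tBr>0$ by (H2). If $\lambda_k(\bar w)<0$, the zero $\zeta(\bar w)$ is therefore attracting, as required.

The remaining case is a rarefaction with $\lambda_k(\bar w)=0$. What we have just proved applies to each interior state $a$ of this rarefaction and gives $\kappa(\zeta(U),f(a))>0$. Letting $a\to\bar w$ gives $\kappa(\zeta(U),q)\ge0$. Since there are no zeros in $\mathcal J$, we have $\kappa>0$ there. ∎

### 4.3. Inflow in case (B)

When $\alpha(b)>0$, the layer must start at $b$, which need not lie in $\mathcal S_q$.

The map that (T3) gives for $X$ is a local diffeomorphism for each $q$, because $X$ has no unstable space. Use $w_2$ as the chart on its centre manifolds, and let $\pi(w,q)$ be the centre coordinate of $w$. The level sets of $\pi(\cdot,q)$ are the stable fibres of $X$. On the graph of $\psi$ we have $\pi=w_2$, and at the base point $\partial_w\pi\,\xi=\xi_2$. Define
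$$\hat b(q,b)=\begin{cases}\pi(b,q)&\text{in case (B), if }\alpha(b)>0,\\ b_2&\text{otherwise, including case (A).}\end{cases}$$

We use the following consequence of Gronwall's inequality, with $\nu$ the decay rate for $X$.

**(G)** If $|\dot\phi|\le\frac\nu2|\phi|$ on $[0,\infty)$, then $|\phi(\tau)|\ge|\phi(0)|e^{-\nu\tau/2}$. If also $\phi=O(e^{-\nu\tau})$, then $\phi\equiv0$.

**Lemma 6.** *In case (B):*

*(a) The map $\hat b$ is Lipschitz, and its strict derivative in $q$ at the base point is $0$.*

*(b) Let $\alpha(b)>0$. Let $\tilde w(y)$, $y\ge0$, be an orbit of $Y$ in $\mathcal S_q$ that stays near $w^*$, converges, and has $\tilde w_2(0)=\hat b(q,b)$. Then (13) has a $C^1$ solution that starts at $b$ and has the same limit.*

*Proof.* (a) We first show that
$$\alpha(w)=0\quad\Longrightarrow\quad\pi(w,q)=w_2. \tag{18}$$
By (B), $\alpha$ vanishes on the plane through $w$ on which $w_2$ is constant. This plane is therefore invariant under $X$. The difference $\phi=\pi-w_2$ is bounded by a multiple of the stable coordinate. So along the orbit of $w$ it stays small and is $O(e^{-\nu\tau})$, and the orbit never leaves the chart. The centre field $\alpha z$ vanishes at the point of the graph over $w_2$ and has a small Lipschitz constant. Thus $|\dot\phi|\le\frac\nu2|\phi|$, and (G) gives (18).

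By (18), the two formulas for $\hat b$ agree on $\{\alpha=0\}$, so $\hat b$ is Lipschitz. Also $\pi(w^*,q)=w_2^*$ for all $q$, so $\partial_q\pi$ vanishes at the base point. This proves (a).

(b) First, $\alpha(\tilde w(0))>0$. Otherwise the connected stable fibre through $b$ and $\tilde w(0)$ would contain a zero of $\alpha$. By (18), the second component of that zero is $\hat b$. Then $\alpha(b_1,\hat b)=0$, and so $\pi((b_1,\hat b),q)=\hat b=\pi(b,q)$. Since $\pi$ is injective in $w_2$, this gives $b_2=\hat b$ and $\alpha(b)=0$, a contradiction.

Solve $\dot y_0=\alpha(\tilde w(y_0))$ with $y_0(0)=0$. Then $\omega_0(\tau)=\tilde w(y_0(\tau))$ is an orbit of $X$, defined for all $\tau\ge0$. The orbit $\omega$ of $X$ from $b$ starts on the same stable fibre, so
$$\omega-\omega_0=O(e^{-\nu\tau}).$$
Both orbits have $\alpha>0$, because $\{\alpha=0\}$ is invariant.

Along $\omega$ we have $c=O(e^{-\nu\tau})$. Applying (14) to $\xi=X/\alpha$ gives $|\dot c|\le C|X||c|\le\frac\nu2|c|$. Hence $c\equiv0$ by (G). Put $y(\tau)=\int_0^\tau\alpha(\omega)$ and $w(y(\tau))=\omega(\tau)$. Then $w$ solves (13), $w(0)=b$, and $y-y_0$ is bounded.

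If $y_0(\infty)=\infty$, we are done. If not, $w$ reaches the point $\tilde w(y_0(\infty))$ at a finite value of $y$, and we continue it along $\tilde w$. It remains to check that the junction is $C^1$. We have
$$\Big|\frac d{d\tau}\alpha(\omega_0)\Big|=|d\alpha\,Y|\,\alpha(\omega_0)\le\frac\nu2\alpha(\omega_0),$$
so $e^{-\nu\tau}=o(\alpha(\omega_0))$ by (G). Therefore
$$w'(y(\tau))=\frac{X(\omega)}{\alpha(\omega)}=\frac{\alpha(\omega_0)Y(\omega_0)+O(e^{-\nu\tau})}{\alpha(\omega_0)+O(e^{-\nu\tau})}\longrightarrow\tilde w'(y_0(\infty)).\qquad∎$$

### 4.4. The boundary map

Since $\mathcal T^s\cap\ker B=0$, the map $(\zeta,\eta,q)\mapsto(\Psi_2(\zeta,\eta,q),\zeta,q)$ is an immersion. Locally, its image is the zero set of a $C^1$ submersion $\Theta$ with $N-m-\dim\mathcal T^s$ components. Define
$$\Gamma(U,q,b)=\Theta\big(\hat b(q,b),\zeta(U),q\big).$$
In case (A), append the components
$$P^*P(w,b)(w_1-b_1)\in\operatorname{range}P^*,\qquad\text{where }w=(\psi(b_2,q),b_2).$$
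They vanish if and only if $\beta(w,b)=0$, because $P^*$ is injective on the range of the nearby projection $P(w,b)$.

**Condition (3) implies $\bar u\sim_Db$.** Let $q=f(\bar u)$. The equation $\Gamma=0$ gives a small $\eta$ with
$$\Psi(\zeta(U),\eta,q)=(\psi(\hat b,q),\hat b).$$
By Lemma 5, the orbit of $Y$ from this point is a layer, and its limit satisfies item 1 of the Definition. In case (A), and in case (B) with $\alpha(b)\le0$, its initial point satisfies $\beta=0$. In case (B) with $\alpha(b)>0$, Lemma 6(b) replaces it by a layer that starts at $b$.

**$\Gamma$ is a boundary map.** It vanishes at the base point. By Lemma 6(a), it is Lipschitz and has a strict derivative in $(U,q)$.

To prove (2), let $\xi\in\operatorname{span}\{r_i:i>p\}$ satisfy $\Gamma_U\xi+\Gamma_q\,df\,\xi=0$. Then $(0,d\zeta\,\xi,df\,\xi)$ is tangent to $\{\Theta=0\}$. So there is $\eta\in\mathcal T^s$ such that the vector
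$$\omega=d\Psi\,(d\zeta\,\xi,\ \eta,\ df\,\xi)$$
has $\omega_2=0$. By (17), $\omega=\xi+\eta$.

In case (A), we have $\omega_1=\partial_q\psi\,df\,\xi$, and the appended components give $P^*\omega_1=0$. In case (B), we have $A_{11}(w^*)=0$. Either way, $\omega^tA\omega\le0$. The $r_i$ are $E$-orthogonal and $\lambda_i(w^*)\ge0$ for $i>p$. Together with (16), this gives
$$0\le\xi^tA\xi=\omega^tA\omega+\eta^tA\eta\le\eta^tA\eta .$$
Hence $\eta=0$ and $\xi^tA\xi=0$. The first equality gives $\xi=\omega\in\ker B$. The second gives $A\xi=0$, by expansion in the $r_i$. So $\xi=0$ by (H2), and (2) holds.

It remains to count the components of $\Gamma$. By the injectivity just proved, there are at least $N-p$. Let $K=\operatorname{range}P^*\times\{0\}$ in case (A), and $K=\mathbb R^m\times\{0\}$ in case (B). Since $\dim\mathcal T$ is $N-m$ and $N-2m$ respectively, the number of components is
$$\dim(K\oplus\mathcal T^c\oplus\mathcal T^u).$$
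By (16), $A\ge0$ on this space, while $A<0$ on $\operatorname{span}\{r_1,\dots,r_p\}$. So there are at most $N-p$ components.

This proves Theorem B, and with it Theorem 1. ∎

## 5. A remark on the sign property in (B)

The gradient condition of [AMS] implies the sign property whenever $\nabla\alpha\ne0$ on $\{\alpha=0\}$. Indeed, that set is then a hypersurface tangent to all $w_1$-directions. If $\nabla\alpha$ is allowed to vanish, the property must be read as part of the hypothesis, as it is used in [AMS, §9.6.2]. The following example shows that it cannot be dropped.

Take $v=w$, $v^*=0$, $g=\mathrm{id}$, $D=\operatorname{diag}(0,1)$ and $f=(w_2+w_1^4/4,\ w_1+w_2^2/2)$. Then (H1)–(H4) hold near $0$, and $\alpha=w_1^3$. Let $v_0=(-\varepsilon,0)$ and $v_b=(\varepsilon,0)$, and suppose there is an entropy solution whose values and layers stay near $0$.

A layer from $v_b$ lies on the curve $f_1=\varepsilon^4/4$, which contains $v_0$. Equilibria on this curve with $w_1<0$ are repelling. So the trace $\bar w$ lies on the curve and has $\bar w_1\ge0$, which gives $f_2(\bar w)-f_2(v_0)\ge\varepsilon$. The flux of the entropy $|w-v_0|^2/2$ at the trace is $\int_{v_0}^{\bar w}w_2\,df_2\le C\varepsilon^5$, integrated along the curve. The solution equals $v_0$ for $x>Ct$. Conservation, the entropy inequality and Cauchy–Schwarz then give $\varepsilon t\le\int w_2\,dx\le C\varepsilon^{5/2}t$, which fails for small $\varepsilon$.
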